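\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{observation}[thm]{Observation}
\newtheorem{definition}[thm]{Definition}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{}{\hfill$\triangle$\par\smallskip}
\newcommand{\xcase}[2]{\medskip\par\noindent\textbf{Case #1: #2.} }

\begin{document}

\title{\textbf{Decomposing cubic graphs into a balanced cut and a matching}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The Ban--Linial Conjecture states that every connected bridgeless
  cubic graph other than the Petersen graph can be decomposed into a
  matching and an edge-cut with sides of equal size. We prove this
  conjecture, in the stronger form where the graph is only required to
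  have a perfect matching. We also prove the related conjecture that
  every cubic graph can be decomposed into a matching and an edge-cut
  whose sides differ in size by at most two.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite, and in this section they are also
simple. Several problems on cubic graphs ask for a partition of the
edge set into a matching and parts of a prescribed form. One of them is
the 3-Decomposition Conjecture, where the other parts are a spanning
tree and a $2$-regular subgraph. It was proved for planar graphs by
Hoffmann-Ostenhof, Kaiser and Ozeki~\cite{HKO}, and recently in general
by Ma~\cite{Ma}. Here we study the problem in which the complement of
the matching is a balanced edge-cut.

A partition of the vertex set of a cubic graph into two parts is
\emph{external} if the edges inside the parts form a matching. Any
maximum cut gives an external partition. If the two parts have the same
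size, then the partition is a \emph{$2$-bisection}. The Petersen graph
has no $2$-bisection, and Ban and Linial~\cite{BL} proposed the
following.

\begin{con}[Ban--Linial]\label{c:BL}
  Every connected bridgeless cubic graph other than the Petersen graph
  has a $2$-bisection.
\end{con}

The conjecture holds for $3$-edge-colourable graphs~\cite{BL},
claw-free graphs~\cite{AGLM1} and cycle permutation
graphs~\cite{AGLM2}. Esperet, Mazzuoccolo and Tarsi~\cite{EMT} related
it to nowhere-zero flows: a cubic graph with circular flow number less
than $5$ has a $2$-bisection. They proved that every cubic graph has a
bisection whose parts induce forests with components of at most three
vertices. They also constructed a family of cubic graphs with neither a
perfect matching nor a $2$-bisection, and conjectured that
Conjecture~\ref{c:BL} extends to all graphs with a perfect matching.
For arbitrary cubic graphs, the following was proposed
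(see~\cite{BL,EMT}).

\begin{con}\label{c:quasi}
  Every cubic graph has an external partition whose parts differ in
  size by at most two.
\end{con}

Recent work on Conjecture~\ref{c:quasi} starts from decompositions of
the type studied in~\cite{HKO}. DeVos and Nurse~\cite{DN} proved it for
cubic graphs that decompose into a tree and a cycle. Tang, Hao, Luo and
Zhang~\cite{THLZ} extended this to a tree and a $2$-regular subgraph
with at most two odd components.

We prove all three conjectures. The main result is the statement
conjectured by Esperet, Mazzuoccolo and Tarsi.

\begin{thm}\label{main}
  Every connected cubic graph with a perfect matching, other than the
  Petersen graph, has a $2$-bisection.
\end{thm}

\begin{thm}\label{quasi}
  Every cubic graph has an external partition whose parts differ in
  size by at most two.
\end{thm}

Ando conjectured that the vertex set of every cubic graph can be split
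into two parts inducing isomorphic subgraphs (see~\cite{AGLM2}). Das,
Pokrovskiy and Sudakov~\cite{DPS} proved this for sufficiently large
connected graphs. Theorem~\ref{main} gives a case with no restriction
on the order.

\begin{cor}\label{cor}
  Conjecture~\ref{c:BL} is true. Moreover, Ando's conjecture holds for
  every cubic graph with a perfect matching.
\end{cor}

Theorem~\ref{quasi} has a short proof, given in
Section~\ref{sec:prelim}. We run the usual local search for a large cut
and consider a partition, with as large a cut as possible, from which
the search can end with either part in the majority. The idea of
examining such a minimal ambiguity comes from Newman's lemma on
rewriting systems~\cite{New}. In Sections~\ref{sec:switch}
and~\ref{sec:main} we analyse this partition further and obtain
Theorem~\ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

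\section{Preliminary observations}
\label{sec:prelim}

From now on, loops and parallel edges are allowed, and we prove
Theorem~\ref{main} in this generality. A loop contributes $2$ to the
degree of its vertex but counts as one edge. The set consisting of a
vertex $v$ and its neighbours is denoted by $N[v]$. Claims inside longer
proofs have their own proofs, which end with $\triangle$.

A \emph{colouring} of a cubic graph $G$ is a map
$x\colon V(G)\to\{+,-\}$, where we identify the colours with $\pm1$. An
edge is \emph{monochromatic} if its ends have the same colour; thus
every loop is monochromatic. Let $m(x)$ be the number of monochromatic
edges and let
\[
  t(x)=\frac12\sum_{v\in V(G)}x(v).
\]
This is an integer, since $G$ has even order. If $m^+(x)$ and $m^-(x)$
are the numbers of monochromatic edges of the two colours, then
counting the remaining edges from both sides gives
\begin{equation}\label{eq:count}
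  m^+(x)-m^-(x)=3t(x).
\end{equation}

A vertex is \emph{free}, \emph{tight} or \emph{bad} if it is incident
with no, exactly one, or at least two monochromatic edges,
respectively. A colouring without bad vertices is \emph{good}. A
\emph{$2$-bisection} is a good colouring with $t=0$; for simple graphs
this agrees with the earlier definition.

To \emph{flip} a set $X$ of vertices is to change the colour of each of
them. The resulting colouring is denoted by $x^X$, and we write $x^u$,
$x^{uv}$ and so on for small sets. The flip changes the status of
precisely those edges that join $X$ to its complement. This yields the
following.

\begin{observation}\label{o:flip}
  A vertex $u$ is bad in exactly one of $x$ and $x^u$, namely in the
  one with more monochromatic edges. It is tight in $x$ if and only if
  it is incident with exactly two monochromatic edges in $x^u$, and
  then $m(x^u)=m(x)+1$.
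\end{observation}

Consequently, if we start from $x$ and repeatedly flip a bad vertex,
then we eventually reach a good colouring. Any good colouring that can
be reached in this way is an \emph{outcome} of $x$.

\begin{lemma}\label{l:interval}
  If $x$ has $p$ bad vertices of colour $+$ and $n$ bad vertices of
  colour $-$, then every outcome $y$ of $x$ satisfies
  $t(x)-p\leq t(y)\leq t(x)+n$.
\end{lemma}
\begin{proof}
  Flip a bad vertex, say of colour $+$. It ceases to be bad. At most
  one edge becomes monochromatic, and the other end of that edge has
  colour $-$. Thus $t$ decreases by one, $p$ decreases by at least one
  and $n$ increases by at most one. Hence the new interval $[t-p,t+n]$
  is contained in the old one.
\end{proof}

Suppose that $G$ has no $2$-bisection. A colouring has \emph{sign}
$\varepsilon\in\{+,-\}$ if $\varepsilon t(y)>0$ for each of its
outcomes $y$. If $x$ and $x^u$ both have a sign, then the signs are
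equal, because the two colourings have a common outcome. On the other
hand, flipping all vertices reverses the sign. Therefore some colouring
has no sign. Let $\mu$ be the least value of $m$ on such colourings,
and call $x$ \emph{low} if $m(x)<\mu$. Every low colouring has a sign,
and the sign is constant along any sequence of low colourings obtained
by flipping one vertex at a time.

\begin{lemma}\label{l:critical}
  Let $G$ be a cubic graph with no parallel edges and no
  $2$-bisection. Then $G$ has a colouring $x$ with $m(x)=\mu$ and
  $t(x)=1$ such that the following hold, where $U^\varepsilon$ is the
  set of bad vertices $u$ for which $x^u$ has sign $\varepsilon$:
  \begin{enumerate}[label=\upshape(\arabic*)]
  \item every bad vertex has colour $+$ and is incident with exactly
    two monochromatic edges,
  \item $U^+\neq\emptyset$, $|U^-|=2$, and every vertex of $U^+$ is
    adjacent to both vertices of $U^-$,
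  \item some outcome $y$ of $x$ has $t(y)=1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $x$ be a colouring with no sign and $m(x)=\mu$. If $u$ is bad,
  then $x^u$ is low. Hence $U^+$ and $U^-$ partition the bad vertices,
  and both sets are nonempty.

  Let $u$ belong to one of these sets and $v$ to the other. The
  colouring $x^{uv}$ is not low, since $x^u$ and $x^v$ have different
  signs. So $v$ is not bad in $x^u$. This means that $uv$ is a
  monochromatic edge of $x$, and that $v$ is incident with exactly two
  such edges. It follows that $|U^+|,|U^-|\leq2$ and that all bad
  vertices have the same colour. By exchanging the colours if
  necessary, we may assume that it is $+$.

  Let $u\in U^\varepsilon$. The colouring $x^u$ has at most
  $|U^\varepsilon|-1$ bad vertices of colour $+$ and at most one of
  colour $-$. By Lemma~\ref{l:interval}, each of its outcomes $y$
  satisfies
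  \[
    t(x)-|U^\varepsilon|\leq t(y)\leq t(x).
  \]
  For $\varepsilon=+$ this gives $t(x)\geq1$, and for $\varepsilon=-$
  it gives $t(x)\leq|U^-|-1$. Hence $t(x)=1$ and $|U^-|=2$, and (3)
  follows as well.
\end{proof}

Theorem~\ref{quasi} is now immediate: a simple cubic graph either has a
$2$-bisection or, by Lemma~\ref{l:critical}(3), has a good colouring
with $t=1$.

We turn to Theorem~\ref{main} and first dispose of short even cycles.

\begin{lemma}\label{l:reduce}
  A counterexample $G$ to Theorem~\ref{main} with the fewest vertices
  has no parallel edges and no $4$-cycles.
\end{lemma}
\begin{proof}
  For an edge $rr'$, say that a colouring with $t=0$ is
  \emph{$(r,r')$-good} if it is good, or if $r$ is its only bad vertex
  and $rr'$ is one of exactly two monochromatic edges at $r$. Represent
  the Petersen graph by the $2$-subsets of $\{1,\dots,5\}$, with
  disjoint sets adjacent, and let $r=12$ and $r'=34$. For
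  $i\in\{3,4\}$, give colour $+$ to $r$ and to the four sets containing
  $i$, and colour $-$ to the rest. Both colourings are $(r,r')$-good,
  and only $r$ and $r'$ have colour $+$ in both. By the symmetry of the
  Petersen graph and the minimality of $G$, we obtain:
  \begin{itemize}
  \item[$(*)$] If $G'$ is a connected cubic graph with a perfect
    matching and fewer vertices than $G$, then $G'$ has an
    $(r,r')$-good colouring for every edge $rr'$. If $G'$ is the
    Petersen graph, then any one vertex outside $\{r,r'\}$ can be
    required to have the colour opposite to that of $r$.
  \end{itemize}

  Clearly $G$ is neither $K_4$ nor the graph formed by three parallel
  edges. Suppose that a set $X$ induces a pair of parallel edges or
  $K_4$ minus an edge. Let $ur$ and $u'r'$ be the edges leaving $X$,
  with $u,u'\in X$. A perfect matching contains both or neither of
  them, so $(*)$ applies to $G-X+rr'$. Take an $(r,r')$-good colouring
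  and colour $u$ oppositely to $r$. If $|X|=2$, colour $u'$ oppositely
  to $u$. If $|X|=4$, colour $u'$ oppositely to $r'$, and colour the
  other two vertices so that each colour occurs twice on $X$. The edge
  $ur$ is not monochromatic, and $u'r'$ is monochromatic only if $rr'$
  was. We obtain a $2$-bisection of $G$, a contradiction.

  It remains to exclude an induced $4$-cycle $C=c_1c_2c_3c_4$. Let
  $c_ir_i$ be the edge leaving $C$ at $c_i$. Choose the labels so that
  some perfect matching contains both or neither of $c_1r_1,c_2r_2$,
  and both or neither of $c_3r_3,c_4r_4$. Then
  $G'=G-V(C)+r_1r_2+r_3r_4$ has a perfect matching, and each of its
  components contains one of the two new edges.

  Given a colouring of $G'$, extend it by colouring $C$ alternately,
  with $c_1$ opposite to $r_1$. Then $c_1r_1$ is not monochromatic, and
  $c_2r_2$ is monochromatic only if $r_1r_2$ was. If $r_3$ has the
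  colour of $r_1$, then the same holds for $c_3r_3$, $c_4r_4$ and
  $r_3r_4$. If $r_3r_4$ was monochromatic, then exactly one of $c_3r_3$
  and $c_4r_4$ is.

  If $G'$ is disconnected, take an $(r_1,r_2)$-good and an
  $(r_3,r_4)$-good colouring of its two components, with $r_1$ and
  $r_3$ of the same colour. If $G'$ is the Petersen graph, we may
  assume by symmetry that $r_4\notin\{r_1,r_2\}$. Take an
  $(r_1,r_2)$-good colouring with $r_4$ opposite to $r_1$, so that
  $r_3$ has the colour of $r_1$ or of $r_4$. In both cases the
  extension is a $2$-bisection.

  Otherwise $G'$ has a $2$-bisection. It extends as above if $r_3r_4$
  is monochromatic, and symmetrically if $r_1r_2$ is. If neither edge
  is monochromatic, then colouring each $c_i$ oppositely to $r_i$ gives
  a $2$-bisection of $G$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Switches in a smallest counterexample}
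\label{sec:switch}

Until the end of the proof of Theorem~\ref{main}, let $G$ be a
counterexample to it with the fewest vertices. We use
Lemma~\ref{l:reduce} without further reference. All statements below
remain valid when the two colours are exchanged.

\begin{definition}
  A \emph{switch} is a triple $(v,y^+,y^-)$, where $v$ is a vertex with
  three pairwise nonadjacent neighbours and $y^+,y^-$ are colourings
  that differ exactly on $N[v]$, such that for each
  $\varepsilon\in\{+,-\}$:
  \begin{enumerate}[label=\upshape(\alph*)]
  \item $m(y^\varepsilon)=\mu-2$, $t(y^\varepsilon)=\varepsilon$, and
    $y^\varepsilon$ has sign $\varepsilon$,
  \item in $y^\varepsilon$, the vertex $v$ is free and has colour
    $-\varepsilon$, and its neighbours are tight.
  \end{enumerate}
  The colourings $y^+,y^-$ are the \emph{bases} of the switch, $v$ is a
  \emph{pivot} of each of them, and the neighbours of $v$ are its
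  \emph{legs}.
\end{definition}

A \emph{base} will mean a base of some switch. Note that a base may
have several pivots.

\begin{lemma}\label{l:exists}
  The graph $G$ has a switch.
\end{lemma}
\begin{proof}
  Take $x$ from Lemma~\ref{l:critical}. As $G$ has no $4$-cycle, we can
  write $U^+=\{v\}$ and $U^-=\{w_1,w_2\}$. Let $w_3$ be the third
  neighbour of $v$; it has colour $-$. Since $t(x^v)=0$, the colouring
  $x^v$ has a bad vertex. This can only be $w_3$, so $w_3$ is tight
  in~$x$.

  If $w_1w_2$ were an edge, then $x^{w_1}$ would have no bad vertex of
  colour $+$, and by Lemma~\ref{l:interval} its sign could not be $-$.
  If $w_1w_3$ were an edge, then each of the sequences $w_1,w_3,v$ and
  $v,w_3,w_1$ would flip only bad vertices, so $x^{w_1}$ and $x^v$
  would have the same sign. Similarly, $w_2w_3$ is not an edge. Now
  $x^{vw_3}$ and $x^{w_1w_2}$ arise from $x^v$ and $x^{w_1}$,
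  respectively, by flipping a bad vertex. By Observation~\ref{o:flip},
  $(v,x^{vw_3},x^{w_1w_2})$ is a switch.
\end{proof}

\begin{lemma}\label{l:good}
  Both bases of any switch $(v,y^+,y^-)$ are good.
\end{lemma}
\begin{proof}
  Suppose that $u$ is bad in $y^+$. Then $u\notin N[v]$, and we may
  label the legs $w_1,w_2,w_3$ so that $u$ is adjacent to neither $w_2$
  nor $w_3$. Starting from $y^+$, flip $u,w_2,v,w_3$ in this order. The
  first flip decreases $m$, and the other three change it by $+1$, $+1$
  and $-1$. So all these colourings are low. Flipping $u$ again gives
  $(y^-)^{w_1}$, which is low too, and flipping $w_1$ then gives $y^-$.
  Thus $y^+$ and $y^-$ have the same sign, a contradiction.
\end{proof}

We use the following notation for a switch $S=(v,y^+,y^-)$; see
Figure~\ref{fig:switch}. The legs are $w_1,w_2,w_3$. If $w_i$ has no
loop, then it has a neighbour $a_i$ of colour $+$ and a neighbour $b_i$
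of colour $-$ outside $N[v]$. These are the \emph{terminals} of $w_i$.
All terminals are distinct. By Lemma~\ref{l:good}, a terminal of colour
$\varepsilon$ is tight in $y^\varepsilon$ and free in
$y^{-\varepsilon}$. Every other vertex outside $N[v]$ is either tight
in both bases, in which case it is \emph{marked}, or free in both
bases, in which case it is \emph{plain}. Thus, a tight vertex of
$y^\varepsilon$ is marked if and only if its monochromatic edge
contains no leg. In particular, it is marked if its colour is
$-\varepsilon$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=.8,
    p/.style={circle,draw,fill=black,inner sep=2pt},
    n/.style={circle,draw,fill=white,inner sep=2pt}]
    \foreach \s/\cv/\cw/\sg/\ea/\eb in {0/n/p/+/2/0.4, 8/p/n/-/0.4/2}{
      \begin{scope}[xshift=\s cm]
        \node[\cv,label=above:$v$] (v) at (0,2) {};
        \foreach \i/\x in {1/-2,2/0,3/2}{
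          \node[\cw,label=left:$w_{\i}$] (w) at (\x,1) {};
          \node[p,label=below:$a_{\i}$] (a) at (\x-.5,0) {};
          \node[n,label=below:$b_{\i}$] (b) at (\x+.5,0) {};
          \draw (v)--(w);
          \draw[line width=\ea pt] (w)--(a);
          \draw[line width=\eb pt] (w)--(b);}
        \node at (0,-1.4) {$y^{\sg}$};
      \end{scope}}
  \end{tikzpicture}
  \caption{The two bases of a switch. Black vertices have colour $+$
    and thick edges are monochromatic. Terminals may be adjacent.}
  \label{fig:switch}
\end{figure}

A \emph{contact} of a base is an edge joining two tight vertices of
opposite colours. No leg lies on a contact of $y^\varepsilon$, since
its neighbours of colour $-\varepsilon$ are free.

\begin{observation}\label{o:slide}
  If $fd$ is a contact between marked vertices of $S$, then flipping
  $f$ and $d$ in both bases gives another switch with pivot $v$.
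\end{observation}
\begin{proof}
  Flipping $f$ increases $m$ by one, and flipping $d$ afterwards
  decreases it by one. So the signs are preserved. The values of $t$
  and the edges at the legs do not change.
\end{proof}

We say that the new switch arises by \emph{sliding} $fd$. It has the
same legs and terminals as $S$, and its bases are good by
Lemma~\ref{l:good}. The next lemma produces further pivots of a given
base.

\begin{lemma}\label{l:pivot}
  Let $y$ be a base of sign $\varepsilon$. Suppose that a free vertex
  $q$ has two nonadjacent tight neighbours of colour $\varepsilon$,
  neither of which lies on a contact. Then $q$ is a pivot of $y$.
\end{lemma}
\begin{proof}
  Let $f,f'$ be these neighbours and let $f''$ be the third one. Flip
  $\{f,q,f'\}$, obtaining a colouring with $t=0$. The new monochromatic
  edges are $qf''$ and at most one edge at each of $f$ and $f'$. The
  latter edges end at vertices that are free in $y$, and these are
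  distinct since $G$ has no $4$-cycle. Some vertex is now bad, and it
  can only be $f''$. Hence $f''$ is tight in $y$ and adjacent to
  neither $f$ nor $f'$.

  The colouring $y^{N[q]}$ therefore has $m=\mu-2$ and
  $t=-\varepsilon$. Its only possible bad vertex is a neighbour of
  $f''$ of colour $-\varepsilon$. By Lemma~\ref{l:interval}, its sign
  is $-\varepsilon$, so $y$ and $y^{N[q]}$ are the bases of a switch.
\end{proof}

A \emph{satellite} of $S$ is a pivot $q\neq v$ of $y^+$ or $y^-$ which
is a terminal or is adjacent to one. It \emph{uses} the leg $w_i$ if it
is equal or adjacent to a terminal of $w_i$, and it is \emph{full} if
it uses all three legs. A satellite $q$ of colour $-\varepsilon$ is a
pivot of $y^\varepsilon$, and we denote the corresponding switch by
$S_q$. Each neighbour of $q$ is a leg, a terminal or a marked vertex of
$S$. These neighbours lie on three different monochromatic edges of
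$y^\varepsilon$, and $q$ uses $w_i$ precisely when one of these edges
contains $w_i$. Hence, if $q$ uses $k$ legs, then it has $3-k$ marked
neighbours, and $v$ is a satellite of $S_q$ that uses $k$ legs. Note
also that if $a_ib_i$ is an edge, then neither $a_i$ nor $b_i$ is a
satellite, as no pivot lies in a triangle.

\begin{lemma}\label{l:terminals}
  The following hold for every switch:
  \begin{enumerate}[label=\upshape(\roman*)]
  \item a terminal is a satellite if and only if it has a marked
    neighbour,
  \item if two terminals of different legs are adjacent, then exactly
    one of them is a satellite,
  \item if $a_i$ is a satellite, then no satellite of colour $-$,
    except possibly $b_i$, uses $w_i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Suppose that $a_1$ has a marked neighbour $f$. If $f$ lay on a
  contact $fd$ of $y^-$, then $d$ would be marked, and sliding $fd$
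  would make $a_1$ bad in the new base of sign $+$. So
  Lemma~\ref{l:pivot} applies to $a_1$ and its neighbours $w_1,f$ in
  $y^-$.

  Conversely, suppose that $a_1$ is a satellite with no marked
  neighbour. Then it is adjacent to $b_2$ and $b_3$. Let $d$ be the
  third neighbour of $b_3$. It is free in $y^-$, because $b_3$ is a leg
  of $S_{a_1}$. Flip the path $w_2vw_1a_1b_3$ in $y^-$. This gives
  $t=0$ and replaces the three monochromatic edges $w_ib_i$ by
  $w_2a_2$, $vw_3$, $a_1b_2$ and $b_3d$. The result is not good, so
  $d=a_2$. Thus $b_3a_2$ is an edge, and by symmetry so is $b_2a_3$.

  Lemma~\ref{l:pivot}, applied to $b_2$ and its neighbours $w_2,a_1$ in
  $y^+$, shows that $b_2$ is also a satellite with no marked neighbour.
  The same argument then gives the edge $a_3b_1$, and symmetrically
  $a_2b_1$. Hence $a_1b_2a_3b_1a_2b_3$ is a cycle and $G$ is the
  Petersen graph, a contradiction.

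  (ii) Let $a_1b_2$ be an edge. By Lemma~\ref{l:pivot}, and since no
  leg lies on a contact, $a_1$ is a pivot of $y^-$ if and only if $b_2$
  lies on no contact of $y^-$. This happens if and only if $b_2$ has no
  marked neighbour. Now apply (i).

  (iii) Any other such satellite would be adjacent to $a_i$. But the
  neighbours of $a_i$ are $w_i$, marked vertices, and terminals that
  are not satellites by (ii).
\end{proof}

A leg $w_i$ is \emph{dead} if $vw_i$ is a bridge and the component of
$G-vw_i$ containing $w_i$ has exactly one monochromatic edge (in either
base). Otherwise it is \emph{live}. A leg with a loop is dead. Each
bridge of a cubic graph lies in all its perfect matchings, so
\emph{every switch has at most one dead leg}.

\begin{lemma}\label{l:served}
  Every terminal of a live leg is a satellite or is adjacent to one.
\end{lemma}
\begin{proof}
  Let $s$ and $s'$ be the terminals of a leg $w$, in either order. A
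  \emph{target} is a marked vertex or a terminal of another leg. A
  \emph{route} from $s$ is a shortest path in $G-N[v]-s'$ from $s$ to
  the set of targets. We write it as $P=q_1\dots q_jf$, where $q_1=s$
  and $f$ is a target. The inner vertices of $P$ are plain, and the
  colours alternate along $P$. The route is \emph{clear} if $s'$ has at
  most one neighbour on it.

  \begin{claim}\label{cl:route}
    If $w$ is live, then there is a route from $s$.
  \end{claim}
  \begin{claimproof}
    Suppose that the component $K$ of $G-N[v]-s'$ containing $s$
    contains no target. Then $K$ has no monochromatic edge. The edges
    leaving $K$ are $sw$ and at most two edges to $s'$, and their ends
    in $K$ all have the colour of $s$. Comparing the degree sums of the
    two colour classes of $K$, we see that the number of these edges is
    divisible by $3$. So $vw$ is the only edge leaving
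    $V(K)\cup\{s',w\}$, and $w$ is dead.
  \end{claimproof}

  \begin{claim}\label{cl:second}
    Let $P$ be a clear route whose end $f$ has colour $\varepsilon$ and
    lies on no contact of $y^\varepsilon$. Then $q_j$ is adjacent to a
    second target, which is not adjacent to $f$.
  \end{claim}
  \begin{claimproof}
    Let $P'=P$ if $s$ has colour $\varepsilon$, and otherwise let $P'$
    be $P$ extended by the edge $ws$. In $y^\varepsilon$, this is an
    induced path with free inner vertices and tight ends of colour
    $\varepsilon$. Flipping $P'$ gives a colouring with $t=0$ in which
    all vertices of $P'$ are tight. So some vertex $u\notin V(P')$ is
    bad. Clearly $u\notin N[v]$.

    We check that $u$ gains only one monochromatic edge. If $u=s'$,
    this holds because $P$ is clear. Otherwise, two neighbours of $u$
    on $P$ are at distance at most two on $P$, and if they had the same
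    colour, they would give a $4$-cycle.

    Therefore $u$ is tight in $y^\varepsilon$, and its monochromatic
    edge does not end on $P'$. In particular $u\neq s'$, since $s'$ is
    tight only if $w\in V(P')$. So $u$ is a target, and its new
    monochromatic edge is $uq_j$ or $uf$. The latter would be a contact
    of $y^\varepsilon$. Hence $u$ is adjacent to $q_j$, has colour
    $\varepsilon$, and is not adjacent to $f$.
  \end{claimproof}

  \begin{claim}\label{cl:nocontact}
    If the end $f$ of a clear route is marked and has colour
    $\varepsilon$, then it lies on no contact of $y^\varepsilon$.
  \end{claim}
  \begin{claimproof}
    Choose a counterexample, over all switches, with $j$ minimum. Let
    $fd$ be a contact; then $d$ is marked. If $j=1$, then $s$ is a
    pivot of $y^\varepsilon$ by Lemma~\ref{l:terminals}(i), and its leg
    $f$ lies on no contact. So $j\geq2$.

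    Slide $fd$. The newly marked vertices are $q_j$ and possibly one
    neighbour $g$ of $d$, of colour $\varepsilon$. In $G-N[v]-s'$, the
    distance from $s$ to $d$ is at least $j$, so the distance to $g$ is
    at least $j-1$. Thus $q_1\dots q_j$ is a clear route for the new
    switch. By the minimality of $j$ and Claim~\ref{cl:second},
    $q_{j-1}$ is adjacent to a target other than $q_j$. This vertex is
    too close to $s$ to have been a target before the slide. It is not
    $g$ either, since its colour is $-\varepsilon$. This is a
    contradiction.
  \end{claimproof}

  \begin{claim}\label{cl:clear}
    If $w$ is live and all routes from $s$ are clear, then $s$ is a
    satellite or is adjacent to one.
  \end{claim}
  \begin{claimproof}
    Take a route $P$, whose end $f$ has colour $\varepsilon$, say. If
    $j=1$, apply Lemma~\ref{l:terminals}. Let $j\geq2$. If $f$ is a
    terminal, then it is not a satellite, as it has the plain neighbour
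    $q_j$; so it has no marked neighbour. Together with
    Claim~\ref{cl:nocontact}, this shows that no route from $s$ ends on
    a contact of $y^\varepsilon$. The second target given by
    Claim~\ref{cl:second} is also the end of a route. By
    Lemma~\ref{l:pivot}, $q_j$ is a pivot of $y^\varepsilon$. Its
    neighbour $q_{j-1}$ is therefore not plain, so $q_{j-1}=s$.
  \end{claimproof}

  Now let $w$ be live, and choose the notation so that the routes from
  $s$ are no longer than those from $s'$. Then $s'$ is not adjacent to
  the third or any later vertex of a route from $s$. It is not adjacent
  to the second vertex either, since they have the same colour. So
  Claim~\ref{cl:clear} applies to $s$.

  It remains to show that every route $P$ from $s'$ is clear. If $s$ is
  a satellite, then both its neighbours other than $w$ are targets, and
  $P$ contains only one target. Otherwise $s$ is adjacent to a
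  satellite $q$, and $q\neq s'$. No neighbour of $q$ is plain or equal
  to $s'$, so $q$ does not lie on $P$. In both cases $s$ has at most
  one neighbour on $P$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Decomposition into a balanced cut and a matching}
\label{sec:main}

Call a switch \emph{mixed} if it has satellites of both colours and at
least one of its satellites is not full. By
Lemma~\ref{l:terminals}(i), a terminal satellite is never full. Once
mixed switches are excluded, Lemma~\ref{l:served} will determine the
structure of the whole graph.

\begin{lemma}\label{l:mixed}
  No switch is mixed.
\end{lemma}
\begin{proof}
  Call a switch \emph{exceptional} if it has a dead leg and, for some
  $i$, the terminals $a_i,b_i$ are adjacent and each of them is
  adjacent to a satellite using exactly two legs. We first show that
  every mixed switch is exceptional. Let $S=(v,y^+,y^-)$ be a switch.

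  \begin{claim}\label{cl:opposite}
    Suppose that $a_1$ is a satellite, and that $q$ is a satellite of
    colour $-$ not using $w_1$. Then $a_1$ has exactly one terminal
    neighbour, say $b_2$, and $b_3$ is a satellite adjacent to $a_2$.
    Moreover, either $q=b_3$, or $q$ uses only $w_3$ and has a marked
    neighbour in common with $b_3$.
  \end{claim}
  \begin{claimproof}
    Let $f$ be a marked neighbour of $a_1$. Both $a_1$ and $f$ are
    marked in $S_q$, so sliding $a_1f$ gives a switch $S'$ with pivot
    $q$ and base $y'=(y^+)^{a_1f}$. The edge from $a_1$ to its third
    neighbour is monochromatic in $y'$. This neighbour is not adjacent
    to $f$, and $y'$ is good, so the neighbour is not marked in $S$.
    Hence it is a terminal of $S$, say $b_2$. The vertex $b_2$ is
    marked in $S'$; in particular, $q\neq b_2$.

    Suppose that $q$ uses $w_2$, so that it is adjacent to $a_2$. Then
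    $w_2$ is a terminal of $S'$ with the marked neighbour $b_2$, and
    thus a satellite of $S'$. Its neighbour $v$ is free in $y'$, so $v$
    is a terminal of $S'$. This means that $q$ is adjacent to some
    $w_i$, and hence $q=b_3$.

    Suppose now that $q$ uses only $w_3$. Then $w_2$ is marked in $S'$,
    and sliding $w_2b_2$ gives a switch $S''$ in which $v$ is marked.
    So $q\neq b_3$, and $q$ is adjacent to $a_3$. Now $w_3$ is a
    terminal of $S''$ with the marked neighbour $v$, and thus a
    satellite of $S''$. Its neighbour $b_3$ is adjacent to none of the
    flipped vertices $a_1,f,w_2,b_2$, so it is still free in the base
    of sign $+$. Therefore $b_3$ is a terminal of $S''$, that is, it
    has a neighbour in common with $q$. This neighbour is not $a_3$,
    because the pivot $w_3$ lies in no triangle. So it is marked in
    $S$, and $b_3$ is a satellite of $S$.

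    In this last case, $b_3$ does not use $w_1$, so the argument above
    applies to $b_3$ in place of $q$. It shows that $b_3$ cannot use
    only $w_3$. Thus $b_3$ is adjacent to $a_2$.
  \end{claimproof}

  \begin{claim}\label{cl:same}
    If both terminals of some leg are satellites, then $S$ is
    exceptional.
  \end{claim}
  \begin{claimproof}
    Let $a_1$ and $b_1$ be satellites. Suppose first that one of them
    has a terminal neighbour; say $b_1a_2$ is an edge. In $S_{a_1}$,
    the vertex $b_1$ is again a terminal with a marked neighbour, and
    thus a satellite. Its neighbour $a_2$ is free in $y^-$, so it is a
    terminal of $S_{a_1}$. Let $z$ be the common neighbour of $a_1$ and
    $a_2$. We now apply Lemma~\ref{l:terminals} to $S$. As $a_2$ is not
    a satellite, $z$ is not marked. So $z$ is a terminal, and it is not
    a satellite. Since neither end of $za_2$ is a satellite, $z=b_2$.

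    Thus, either $a_1b_2a_2b_1$ is a path, or neither $a_1$ nor $b_1$
    has a terminal neighbour. In the first case, $S$ is exceptional if
    $w_3$ is dead. So in both cases we may assume that $w_3$ is live.
    By Lemma~\ref{l:served}, some satellite $q$ uses $w_3$, and by
    symmetry we may assume that its colour is $-$. It does not use
    $w_1$ by Lemma~\ref{l:terminals}(iii). In either case, one of the
    edges required by Claim~\ref{cl:opposite} is missing, a
    contradiction.
  \end{claimproof}

  \begin{claim}\label{cl:with}
    If $S$ is mixed and some terminal is a satellite, then $S$ is
    exceptional.
  \end{claim}
  \begin{claimproof}
    Suppose not, and let $a_1$ be a satellite. By Claim~\ref{cl:same}
    and Lemma~\ref{l:terminals}(iii), no satellite of colour $-$ uses
    $w_1$. So Claim~\ref{cl:opposite} applies to each of them. In its
    notation, $a_1b_2$ and $a_2b_3$ are edges and $b_3$ is a satellite.
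    None of $a_2,b_2,a_3,b_1$ is a satellite, by
    Lemma~\ref{l:terminals}(ii) and Claim~\ref{cl:same}. We have shown
    the following:
    \begin{itemize}
    \item[$(\dagger)$] a mixed switch that is not exceptional has at
      most one terminal satellite of each colour.
    \end{itemize}

    The edge $vw_3$ lies on the cycle $vw_3b_3a_2w_2$, so $w_3$ is
    live. Hence $a_3$ is adjacent to a satellite $q$, and $q\neq b_3$.
    By Claim~\ref{cl:opposite}, $q$ and $b_3$ have a common marked
    neighbour $f$. Consider $S_{b_3}$, whose legs are $w_3,a_2,f$. The
    cycle above and the cycle $b_3fqa_3w_3$ show that it has no dead
    leg, so it is not exceptional. Both $v$ and $q$ are terminal
    satellites of $S_{b_3}$ of colour $-$. By $(\dagger)$, $S_{b_3}$
    has no satellite of colour $+$.

    Let $g$ be the neighbour of $a_2$ other than $w_2$ and $b_3$. It is
    a terminal of $S_{b_3}$ of colour $-$, so by Lemma~\ref{l:served}
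    it is a pivot of $y^+$. But then $g$ is a satellite of $S$ that
    uses $w_2$ and differs from $b_3$, contrary to
    Claim~\ref{cl:opposite}.
  \end{claimproof}

  \begin{claim}\label{cl:without}
    If $S$ is mixed and no terminal is a satellite, then $S$ is
    exceptional.
  \end{claim}
  \begin{claimproof}
    By Lemma~\ref{l:terminals}, no terminal has a marked neighbour, and
    terminals of different legs are nonadjacent. All satellites are
    plain, and every terminal of a live leg is adjacent to one.

    Let $q$ and $q'$ be satellites of colours $+$ and $-$,
    respectively, and consider the base $y'=(y^+)^{N[q']}$ of sign $-$.
    In $y'$, the vertices $v$ and $q'$ are free, as are all plain
    vertices of $S$ of colour $+$ and all legs $w_i$ used by $q'$. A
    marked neighbour of $q$ is tight in $y'$ and lies on no contact,
    because its neighbours of colour $+$ are plain. Finally, $b_i$ is
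    tight in $y'$ if and only if $a_i$ is adjacent to both $b_i$ and
    $q'$. We deduce two statements:
    \begin{enumerate}[label=(\alph*)]
    \item if $q$ uses only $w_1$, then $a_1b_1$ is an edge and every
      satellite of colour $-$ is adjacent to $a_1$,
    \item if $q$ uses exactly $w_1$ and $w_2$, then $a_1b_1$ and
      $a_2b_2$ are edges and some satellite is adjacent to both $a_1$
      and $a_2$.
    \end{enumerate}

    In (a), Lemma~\ref{l:pivot} applies to $q$ and its two marked
    neighbours in $y'$. So $b_1$ is tight in $y'$ for every choice of
    $q'$, as required.

    In (b), the leg $w_1$ is live, so we may choose $q'$ adjacent to
    $a_1$. Let $f$ be the marked neighbour of $q$. If one of $b_1,b_2$
    is tight in $y'$, then it lies on no contact, so $q$ is a pivot of
    $y'$ by Lemma~\ref{l:pivot}. Then both are tight and (b) follows.
    Otherwise, flip the induced path $a_1w_1b_1qf$ in $y'$, obtaining
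    $t=0$. The new monochromatic edges join this path to $q'$, $v$,
    $b_2$, a plain neighbour of $b_1$ and (unless $f$ has a loop) a
    plain neighbour of $f$. These vertices are distinct and free in
    $y'$, so we get a $2$-bisection. This proves (b).

    Suppose that the situation in (a) occurs. Then there is only one
    satellite $q'$ of colour $-$, and it uses all live legs. If it used
    exactly two legs, then by (b) with the colours exchanged, some
    satellite adjacent to $b_1$ would use both of them. But $q$ is the
    only satellite adjacent to $b_1$. So $q'$ is full and all legs are
    live. No satellite of colour $+$ is full, so by (a) and (b), each
    $a_ib_i$ is an edge. Let $q_3$ be the satellite adjacent to $b_3$.
    Flipping $\{q',w_2,a_2,a_3,b_3\}$ in $y^-$ gives $t=0$ and replaces
    the monochromatic edges $w_2b_2$ and $w_3b_3$ by
    \[
      a_1q',\quad vw_2,\quad a_2b_2,\quad w_3a_3,\quad b_3q_3 .
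    \]
    This is a $2$-bisection, a contradiction.

    Hence every satellite uses at least two legs. As $S$ is mixed, we
    may assume that the situation in (b) occurs. If $w_3$ were live,
    then $b_3$ would be adjacent to a satellite other than $q$, and
    this satellite could use neither $w_1$ nor $w_2$. So $w_3$ is dead.
    In particular no satellite is full, and $S$ is exceptional.
  \end{claimproof}

  By Claims~\ref{cl:with} and~\ref{cl:without}, it remains to rule out
  an exceptional switch $S$. Let $w_ia_ib_i$ be the triangle from the
  definition, and let $q$ and $q'$ be the satellites adjacent to $b_i$
  and $a_i$. Each of the edges $vw_i$, $qb_i$, $q'a_i$ lies on a cycle,
  and a perfect matching of $G$ contains at least one of them. The end
  of such an edge outside the triangle is incident with no bridge. This
  end is not $v$, so we may assume that it is $q$. Then $S_q$ has no
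  dead leg and is not exceptional. Its leg $b_i$ lies in a triangle, so
  the terminals of this leg are not satellites. By
  Lemma~\ref{l:served}, $S_q$ has satellites of both colours, and its
  satellite $v$ is not full. Thus $S_q$ is mixed, contrary to
  Claims~\ref{cl:with} and~\ref{cl:without}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  By Lemma~\ref{l:exists}, the counterexample $G$ has a switch. There
  are two cases.

  \xcase{I}{some switch has a satellite that is not full}
  We may assume that this satellite and the pivot $v$ of the switch are
  pivots of a base $y$ of sign $-$. For each pivot $p$ of $y$, let
  $M(p)$ be the set of the three monochromatic edges of $y$ at its
  legs. Call two pivots $p,p'$ of $y$ \emph{linked} if $M(p)$ and
  $M(p')$ intersect. Let $R$ be the set of pivots that can be reached
  from $v$ through linked pairs.

  The sets $M(p)$ with $p\in R$ are not all equal. Given $p\in R$,
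  follow a sequence of linked pivots from $p$ to the first pivot $p'$
  with $M(p')\neq M(p)$. Then $p'$ is linked to $p$. So the switch with
  base $y$ and pivot $p$ has a satellite of colour $+$ that is not
  full. By Lemma~\ref{l:mixed}, it has no satellite of colour $-$.

  Let $w$ be a live leg of this switch, with terminals $a$ and $b$ of
  colours $+$ and $-$. By Lemma~\ref{l:served}, $a\in R$ and $b$ is
  adjacent to some $p_1\in R$. The leg $b$ of $p_1$ is live, since the
  component of $G-p_1b$ containing $b$ contains all of $M(p)$. By the
  same argument for $p_1$, the remaining neighbour of $b$ is in $R$.
  Thus all four edges leaving $\{w,b\}$ end in $R$.

  Consider the set formed by $R$, the ends of the edges in $M(p)$ for
  $p\in R$, and the vertices of the components cut off at the dead legs
  of these pivots. No edge leaves this set, so it equals $V(G)$.
  Therefore the monochromatic edges of $y$ are exactly those in
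  $\bigcup_{p\in R}M(p)$. They all have colour $-$, and there are at
  least four of them. Since $t(y)=-1$, this
  contradicts~\eqref{eq:count}.

  \xcase{II}{all satellites of all switches are full}
  No terminal is a satellite, so by Lemma~\ref{l:served}, every switch
  has full satellites $q$ and $q'$ of opposite colours. The sets
  $N[q]$, $N[v]$ and $N[q']$ induce disjoint claws (copies of
  $K_{1,3}$), and the leaves of the middle claw are matched to the
  leaves of each of the other two. Pass to $S_q$, of which $v$ is a
  satellite, and continue with a satellite of $S_q$ of the other
  colour. Repeating this, we obtain claws $K_0,K_1,\dots$ such that any
  three consecutive ones are related in this way.

  Let $K_k$ be the first claw that meets an earlier one, so $k\geq3$.
  If its centre lies in an earlier claw, then so does one of its
  leaves. Any leaf $u$ of $K_k$ in an earlier claw is a leaf of $K_0$,
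  because $u$ is adjacent to $K_{k-1}$ and lies outside
  $K_{k-2}\cup K_{k-1}$. The centre of $K_k$ is a neighbour of $u$
  outside $K_{k-1}$. It is not a leaf of $K_1$, for then the centre of
  $K_1$ would be a leaf of $K_k$. So it is the centre of $K_0$, and
  $K_k=K_0$.

  Thus $G$ is a ring of $k$ claws. Their leaves are covered by three
  disjoint paths from $K_0$ to $K_{k-1}$, each with one vertex in each
  claw, and three further \emph{closing} edges join $K_{k-1}$ to $K_0$.
  For $0\leq i<k$, give the centre of $K_i$ the colour $(-1)^i$ and its
  leaves the opposite colour. If $k$ is even, this is a $2$-bisection.
  If $k$ is odd, then $t=-1$ and only the closing edges are
  monochromatic. If the ends of one of the three paths are not joined
  by a closing edge, then flipping that path gives a $2$-bisection.

  Otherwise the leaves induce three $k$-cycles. Take a proper
  edge-colouring of the first cycle by $\mathbb{Z}_3$, and copy it to
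  the other two, adding $1$ and $2$, respectively. The colours missing
  at the three leaves of a claw are distinct, so this extends to a
  $3$-edge-colouring of $G$. Two of its colour classes form a
  $2$-factor of even cycles. Colouring these cycles alternately gives a
  $2$-bisection. This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
  Every bridgeless cubic graph has a perfect matching~\cite{Pet}, so
  Theorem~\ref{main} implies Conjecture~\ref{c:BL}. For the second
  assertion, it suffices to treat each component. The Petersen graph
  splits into two induced $5$-cycles. Any other component has a
  $2$-bisection. Its two parts induce graphs of maximum degree at most
  one with the same number of vertices and, by~\eqref{eq:count}, the
  same number of edges. Such graphs are isomorphic.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

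\end{document}
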